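\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{subsection}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
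\newcommand{\cL}{\mathcal{L}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\pmin}{\pi_{\mathrm{min}}}
\newcommand{\palg}{\pi_{\mathrm{alg}}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bh}{\boldsymbol{h}}

\begin{document}

\title{Recovering the $p$-adic Hodge parameters for $\GSp_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. To a generic non-critical crystalline representation of $\Gal_{\Qp}$ valued in $\GSp_4$, X. Han \cite{Han} attached a locally analytic representation $\pmin$ of $\GSp_4(\Qp)$ which determines it, and proved a local-global compatibility theorem for $\pmin$. This article gives a shorter proof of these results under the same hypotheses. The local part is reduced to the linear relations among eight endomorphisms of a symplectic space. In the global part, overconvergent eigenforms are read directly as maps out of locally analytic principal series, so that no adjunction formula is needed.
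\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $E/\Qp$ a finite extension. A crystalline representation $\Gal_{\Qp}\to\GSp_4(E)$, or its $(\varphi,\Gamma)$-module $D$, is described by its Frobenius eigenvalues $\bal$, its Hodge--Tate weights $\bh$, and the position of its Hodge flag. Assume that $D$ is generic and non-critical, with distinct weights. The pair $(\bal,\bh)$ is then equivalent to an irreducible locally algebraic representation $\pi=\palg(\bal,\bh)$ of $\GSp_4(\Qp)$. The flag depends on two more scalars, the Hodge parameters, and the $p$-adic Langlands program predicts that they are visible in a larger, locally analytic, representation.

Following the work of Y. Ding \cite{Ding} on $\mathrm{GL}_n$, X. Han \cite{Han} confirmed this. There is an extension $\pi_1$ of a sum of eight irreducible representations by $\pi$, depending only on $(\bal,\bh)$, for which the following holds.
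\begin{itemize}
\item[(A)] Matching deformations of principal series with trianguline deformations of $D$ defines a surjection $t_D:\Ext^1(\pi,\pi_1)\to\overline{\Ext}^G(D,D)$. Its kernel defines a representation $\pmin(D)$ with three layers, socle $\pi$ and cosocle $\pi^{\oplus2}$.
\item[(B)] $\pmin(D)$ determines $D$.
\item[(C)] Suppose that $D$ comes from an automorphic Galois representation $\rho$ as in \S5.1, and that $\pi$ has multiplicity $r$ in the locally algebraic vectors of the Hecke eigenspace $\hS[\fm]$ of $p$-adic automorphic forms. Then $\pmin(D)^{\oplus r}$ embeds in $\hS[\fm]$, and $\pmin(D')$ embeds only if $D'\simeq D$.
\end{itemize}
See \cite[Thm. 4.14, Thm. 4.18, Thm. 5.17, Cor. 5.19]{Han}. Here, as there, (C) assumes the existence of automorphic Galois representations (Conj. \ref{conj}) and the vanishing of an adjoint Selmer group (Hyp. \ref{hyp}). I prove (A), (B) and (C) without using any result of \cite{Han}, of \cite{Ding}, or of its sequel \cite{BD}.

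In \S3, I identify $\overline{\Ext}^G(D,D)$ with a sum of two Lie algebras (Prop. \ref{galois}), as Breuil and Ding \cite{BD} do for $\mathrm{GL}_n$. The trianguline directions give eight operators $\xi_I$, which are those computed as matrices in \cite[\S3.3]{Han}. I show that their space of relations is a copy of the Lagrangian step of the Hodge flag, and read the flag from it (Thm. \ref{linear}).

In \S4, I write down a basis of $\Ext^1(\pi,\pi_1)$ (Prop. \ref{basis}), in the spirit of the decomposition of this group in \cite{BD}. The upper bounds come from Schraen's spectral sequence, as in \cite{Ding}, and one computation with the Casimir operator gives the non-splitting statements. The map $t_D$ is then defined on this basis, and (A) and (B) follow (Thm. \ref{local}). Paraboline deformations and deformation rings do not appear.

The main change is in \S5. The proofs of local-global compatibility in \cite{Ding} and \cite{Han} start from Emerton's Jacquet module. To return to $\GSp_4(\Qp)$, one needs the Cohen--Macaulay property of a sheaf on the eigenvariety, the absence of companion points, the balancedness of a certain map, and Emerton's adjunction theorem. I replace these by an elementary gluing lemma (Lem. \ref{glue}), which says that an overconvergent eigenform is a map out of a whole principal series. The lemma is the degree zero part of the resolution of Kohlhaase and Schraen \cite{KS} (see also \cite{Tar}), and I prove it directly. The idea of combining that resolution with the \'etaleness of an eigenvariety is due to Gehrmann and Rosso \cite{GR}, who applied it to Steinberg $\cL$-invariants. What I add is that every map from a subrepresentation defined by differential equations extends to the deformed principal series (Prop. \ref{extend}). Hence the extensions never have to be unique, and both halves of (C) follow by taking Baer sums (Thm. \ref{global}).

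Let me finally remark that the argument excludes companion constituents at little extra cost. This is not needed for (C), but it recovers \cite[Cor. 5.18]{Han} (Cor. \ref{maximal}).

\section{Notations for $\GSp_4$}

\subsection{Subgroups and root data}

Let $G=\GSp_4(\Qp)$, for the alternating form with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$ and $\langle e_i,e_j\rangle=0$ if $i+j\neq5$. Let $B=TN$ and $\overline B=T\overline N$ be the upper and lower triangular Borel subgroups. The characters $p_1,p_2,p_3$ send $\mathrm{diag}(a,b,c/b,c/a)$ to $a,b,c$. The simple roots are $\beta_1=p_2^2p_3^{-1}$ and $\beta_2=p_1p_2^{-1}$, with reflections $r_1,r_2$. The dominant weights
$$\varpi_1=p_1p_2p_3^{-1},\qquad \varpi_2=p_1^2p_3^{-1}$$
extend to characters of the maximal parabolic subgroups $P_1,P_2\supset\overline B$ respectively, where the Levi subgroup $L_i$ of $P_i$ has simple root $\beta_{3-i}$.

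The space $\ft$ of diagonal matrices in $\mathfrak{gsp}_4(E)$ has the basis
$$1,\qquad d_1=\mathrm{diag}(1,0,0,-1),\qquad d_2=\mathrm{diag}(1,1,-1,-1).$$
Let $W=\{w\in S_4\mid w(1)+w(4)=5\}$. For $a\in\ft$, the element $wa$ has the entry $a_i$ in position $w(i)$. We put $I_i(w)=\{w(1),\dots,w(i)\}$ and
$$\mathcal I=\{I_1(w),I_2(w)\mid w\in W\}=\bigl\{\{1\},\{2\},\{3\},\{4\},\{1,2\},\{1,3\},\{2,4\},\{3,4\}\bigr\}.$$

\subsection{Unramified principal series}

Let $z$ be the inclusion $\Qp^\times\to E^\times$, let $\varepsilon=z|z|$, and normalize $\log$ by $\log p=0$. Then $\Hom(\Qp^\times,\ft)=\ft\val\oplus\,\ft\log$. We write $E[\epsilon]$ for the dual numbers. The formula
$$\delta(\gamma)=\frac{\gamma_1}{\gamma_3}(p_1)\,\frac{\gamma_1}{\gamma_2}(p_2)\,\gamma_4(p_3)\,\varepsilon^{-1}(p_1^2p_2)$$
is a bijection from quadruples $\gamma$ of characters of $\Qp^\times$ with $\gamma_1\gamma_4=\gamma_2\gamma_3$ to characters of $T$, over any affinoid $E$-algebra.

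By a \emph{type} we mean a pair $(\bal,\bh)\in(E^\times)^4\times\mathbb Z^4$ such that
$$\alpha_1\alpha_4=\alpha_2\alpha_3,\quad \alpha_i/\alpha_j\neq1,p\ \ (i\neq j),\quad h_1+h_4=h_2+h_3,\quad h_1>h_2>h_3>h_4.$$
Fix a type. For $w\in W$ and $\psi\in\Hom(\Qp^\times,\ft)$, put
$$\gamma_w=(\unr(\alpha_{w(i)})z^{h_i})_i,\qquad \delta_w=\delta(\gamma_w)=\chi_w\lambda,\qquad \delta_{w,\psi}=\delta(\gamma_w(1+\epsilon\psi)).$$
Here $\chi_w$ is unramified, and $\lambda=p_1^{h_1-h_3-2}p_2^{h_1-h_2-1}p_3^{h_4}$ is the highest weight of an algebraic representation $L(\lambda)$.

We use the following classical facts \cite{Cas}. The smooth induction $\pi_{\mathrm{sm}}=(\Ind_{\overline B}^G\chi_w)^\infty$ is absolutely irreducible and independent of $w$. Its $\overline N$-coinvariants are the sum of the eight distinct characters $\chi_w$. Its Iwahori invariants map isomorphically onto its $N$-coinvariants, which are also a sum of eight distinct characters. Similarly, for $i=1,2$, the representation $\sigma_I=(\Ind_{\overline B\cap L_i}^{L_i}\chi_w)^\infty$ is absolutely irreducible, and it determines and depends only on $I=I_i(w)$. We put
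$$\pi=\palg(\bal,\bh)=\pi_{\mathrm{sm}}\otimes L(\lambda).$$
It determines $\bh$ and the $W$-orbit of $\bal$.

\section{Symplectic crystalline $(\varphi,\Gamma)$-modules}

\subsection{Preliminaries and notations}

Let $\cR$ be the Robba ring over $E$. A $\GSp_4$-structure on a $(\varphi,\Gamma)$-module $D$ of rank $4$ is a perfect alternating pairing with values in a $(\varphi,\Gamma)$-module of rank one. If $D$ is crystalline, it is equivalent to the symplectic filtered $\varphi$-module $V=D_{\mathrm{cris}}(D)$, and $D[1/t]=\cR[1/t]\otimes V$ \cite{Ber}.

We say that $D$ has type $(\bal,\bh)$ if $V$ has a basis $e_1,\dots,e_4$ as in \S2.1 with $\varphi e_i=\alpha_ie_i$, and its filtration jumps at the $-h_i$. Let $F_H^i$ be the $i$-dimensional step of the filtration, so that $F_H^{4-i}=(F_H^i)^\perp$. Let $\mathfrak b_H\subset\mathfrak{gsp}(V)$ be the stabilizer of this flag, and let $V_J$ be the span of the $e_j$, $j\in J$. We assume that $D$ is \emph{non-critical}, that is,
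\begin{equation}\label{nc}
V_J\cap F_H^{4-\#J}=0\quad\text{for all }J\subset\{1,2,3,4\}.
\end{equation}
In particular $F_H^1$ is spanned by a vector $v=\sum v_ie_i$ with all $v_i\neq0$.

For $w\in W$, the lines $V_{I_i(w)}\cap F_H^{5-i}$ form a symplectic frame of $V$. For $b\in\ft$, let $\xi_w(b)\in\mathfrak b_H$ act on the $i$-th line by $b_i$. It is the only element of $\mathfrak b_H$ which preserves the flag $(V_{I_i(w)})_i$ and acts on its graded pieces by the $b_i$. The operator $\xi_w(d_i)$ depends only on $I=I_i(w)$, and we denote it by $\xi_I$. Indeed:
\begin{itemize}
\item $\xi_{\{j\}}$ is $1$ on $e_j$, $-1$ on $v$, and $0$ on the orthogonal of these two vectors;
\item if $\#I=2$, then $\xi_I$ is $1$ on $V_I$ and $-1$ on $F_H^2$.
\end{itemize}

We recall three standard facts.
\begin{itemize}
\item[(a)] A $\varphi$-stable flag $(V_{I_i(w)})_i$ in general position with the Hodge flag defines a triangulation $\mathcal F_w$ of $D$ with graded pieces $\cR(\gamma_{w,i})$ \cite[Prop. 2.4.1]{BC}.
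\item[(b)] The Euler characteristic of a $(\varphi,\Gamma)$-module is minus its rank. For $k\in\mathbb Z$ and $a\neq1,p^{\pm1}$, both $H^0$ and $H^2$ of $\cR(\unr(a)z^k)$ vanish. Moreover $H^2(\cR)=0$, and $\Hom(\Qp^\times,E)=H^1(\cR)\to H^1(t^{-k}\cR)$ is bijective for $k\geq0$. See \cite[\S2]{Col} and \cite{Liu}.
\item[(c)] By Tate's computation, $H^1(\Gal_{\Qp},t^kB_{\mathrm{dR}}^+)$ is the line spanned by $\log\varepsilon$ for $k\leq0$, and is zero for $k>0$. Hence, for de Rham $M$, there is a functorial map
$$\nu:H^1(M)\to H^1(\Gal_{\Qp},W_{\mathrm{dR}}^+(M))=\mathrm{Fil}^0D_{\mathrm{dR}}(M)$$
whose kernel consists of the de Rham classes. For $M=\cR$, it sends $a\val+b\log$ to $b$.
\end{itemize}

\subsection{First order deformations}

Let $\ad D\subset\End(D)$ be the Lie algebra of symplectic similitudes, and let $\ad_wD$ be the stabilizer of $\mathcal F_w$ in it. They have ranks $11$ and $7$. If $f^*$ denotes the adjoint of $f$, then $f\mapsto\frac12(f-f^*)+\frac14\mathrm{tr}f$ projects $\End(D)$ onto $\ad D$, and projects the stabilizer of $\mathcal F_w$ onto $\ad_wD$. So the deformations of $D$ over $E[\epsilon]$ with $\GSp_4$-structure form the subspace $\Ext^G(D,D)=H^1(\ad D)$ of $\Ext^1(D,D)$, and those to which $\mathcal F_w$ lifts form the image $\Ext^G_w(D,D)$ of $H^1(\ad_wD)$. The parameter $\gamma_w(1+\epsilon\psi)$ of the lifted triangulation defines
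$$\kappa_w:\Ext_w^G(D,D)\to\Hom(\Qp^\times,\ft),\qquad\widetilde D\mapsto\psi.$$

Taking diagonal entries in the basis $(e_i)$ gives an equivariant map $\ad D\to t^{-k}\cR\otimes\ft$ for large $k$. By (b), it induces $H^1(\ad D)\to\Hom(\Qp^\times,\ft)$. Let $\mu$ be the coefficient of $\val$ in this map, and put
$$c=(\mu,\nu):\Ext^G(D,D)\to\ft\oplus\mathfrak b_H.$$

\begin{prop}\label{galois}
(i) $\kappa_w$ is well defined and surjective. If $\kappa_w(\widetilde D)=a\val+b\log$, then $c(\widetilde D)=(wa,\xi_w(b))$.

(ii) $c$ is surjective, and $\ker c=\ker\kappa_w$ for every $w$. Hence $c$ identifies $\overline{\Ext}^G(D,D):=\Ext^G(D,D)/\ker\kappa_w$ with $\ft\oplus\mathfrak b_H$.
\end{prop}

\begin{proof}
(i) The module $\ad D/\ad_wD$, and the kernel of the map $\ad_wD\to\cR\otimes\ft$ given by the action on graded pieces, are successive extensions of modules $\cR(\unr(\alpha_i/\alpha_j)z^k)$ with $i\neq j$. By (b), $H^1(\ad_wD)$ injects into $H^1(\ad D)$ and surjects onto $H^1(\cR\otimes\ft)$. This surjection is $\kappa_w$.

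On $\ad_wD$, the diagonal entries are the actions on the graded pieces, permuted by $w$. So $\mu(\widetilde D)=wa$. By functoriality, $\nu(\widetilde D)\in\mathfrak b_H$ preserves the flag $(V_{I_i(w)})_i$ and acts on its graded pieces by $b$. So $\nu(\widetilde D)=\xi_w(b)$.

(ii) Surjectivity follows from (i) and Thm. \ref{linear}(i) below, whose proof is pure linear algebra. We have $H^0(\ad D)=\ft\cap\mathfrak b_H=E$, because all $v_i\neq0$. By (b), the spaces $H^1(\ad D)$ and $H^1(\ad_wD)$ have dimensions $12$ and $8$. So $\ker\kappa_w\subset\ker c$ have the same dimension $8-6=12-10$.
\end{proof}

\subsection{Recovering the Hodge parameters}

Let
$$\cL(D)=\Bigl\{(c_I)\in E^{\mathcal I}\ \Big|\ \sum_Ic_I\xi_I=0\Bigr\}.$$

\begin{thm}\label{linear}
(i) The $\xi_I$ span $\mathfrak b_H\cap\mathfrak{sp}(V)$. The space $\cL(D)$ has dimension $2$, and no coordinate $c_I$ vanishes identically on it.

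(ii) Among non-critical modules of type $(\bal,\bh)$, the space $\cL(D)$ determines $D$.
\end{thm}

\begin{proof}
(i) For $x\in V$, let $vx\in\mathfrak{sp}(V)$ be the operator $y\mapsto\langle y,v\rangle x+\langle y,x\rangle v$. Then $\xi_{\{i\}}=ve_i/\langle e_i,v\rangle$. So the four $\xi_{\{i\}}$ form a basis of $vV\simeq V$.

The other four $\xi_I$ lie in the $4$-dimensional space $\mathfrak s$ of elements of $\mathfrak{sp}(V)$ which are scalar on $F_H^2$. Write $\xi_I=1-2q_I$, where $q_I$ is the projection onto $F_H^2$ along $V_I$. If $\xi=\sum_{\#I=2}c_I\xi_I$ vanishes on $F_H^2$, then $\sum c_I=0$, and hence
\begin{equation}\label{eval}
\xi(e_1)=-2\bigl(c_{\{2,4\}}\,q_{\{2,4\}}e_1+c_{\{3,4\}}\,q_{\{3,4\}}e_1\bigr).
\end{equation}
The vectors $q_{\{2,4\}}e_1\in e_1+V_{\{2,4\}}$ and $q_{\{3,4\}}e_1\in e_1+V_{\{3,4\}}$ form a basis of $F_H^2$. Otherwise they would be equal and lie in $V_{\{1,4\}}\cap F_H^2$, which is zero by \eqref{nc}. In the same way, $\xi(e_4)$ determines $c_{\{1,2\}}$ and $c_{\{1,3\}}$. So these four $\xi_I$ form a basis of $\mathfrak s$.

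The restriction of $vx$ to $F_H^2$ is $y\mapsto\langle y,x\rangle v$. It has rank at most one, so it is scalar iff it is zero, iff $x\in F_H^2$. Hence $vV\cap\mathfrak s=vF_H^2$. The $\xi_I$ therefore span a space of dimension $6=\dim(\mathfrak b_H\cap\mathfrak{sp}(V))$. Expanding $vx$ in the two bases gives an isomorphism $F_H^2\simeq\cL(D)$, under which
\begin{equation}\label{coords}
(c_{\{1\}},c_{\{2\}},c_{\{3\}},c_{\{4\}})=(x_1v_4,\ x_2v_3,\ -x_3v_2,\ -x_4v_1),\qquad x=\sum x_ie_i\in F_H^2.
\end{equation}
These four coordinates are nonzero at $x=v$. The endomorphism $x\mapsto(vx)(e_1)$ of $F_H^2$ has eigenvalues $2v_4$ and $v_4$, so it is bijective. By \eqref{eval}, neither $c_{\{2,4\}}$ nor $c_{\{3,4\}}$ vanishes identically. The last two coordinates are treated with $e_4$.

(ii) By \eqref{nc}, the map $x\mapsto(x_1,x_4)$ is injective on $F_H^2$. So, by \eqref{coords}, the equation $c_{\{1\}}+c_{\{4\}}=0$ cuts out the line $Ev$, on which $c_{\{1\}}/c_{\{2\}}=v_1v_4/(v_2v_3)$. Suppose that $\cL(D)=\cL(D')$. Then this ratio is the same for $v$ and $v'$, so $\mathrm{diag}(v_i'/v_i)$ is a symplectic similitude. It commutes with $\varphi$, so we may assume $v=v'$. Now \eqref{coords} shows that the planes $F_H^2$ agree. The steps $F_H^3=v^\perp$ agree too.
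\end{proof}

\section{Locally analytic representations of $\GSp_4(\Qp)$}

\subsection{Principal series}

Representations in this section are admissible and locally analytic. We write $\PS(\delta)=(\Ind_{\overline B}^G\delta)^{\mathrm{an}}$ and $\PS_w=\PS(\delta_w)$. A closed subrepresentation of $\PS(\delta)$ is called \emph{local} if it is stable under multiplication by the locally constant functions $\overline B\backslash G\to E$.

Let $\overline M(-\lambda')=U(\mathfrak{gsp}_4)\otimes_{U(\overline{\mathfrak b})}(-\lambda')$ be a Verma module, with simple quotient $\overline L(-\lambda')$. We use the following properties of the Orlik--Strauch functors $\mathcal F_P^G(M,\sigma)$, where $M\in\cO^{\mathfrak p}_{\mathrm{alg}}$ and $\sigma$ is a smooth representation of finite length of the Levi subgroup of $P$ (\cite{OS} and \cite[Cor. 2.7]{Br}).
\begin{itemize}
\item They are exact and contravariant in $M$, and send generalized Verma modules to locally analytic inductions. In particular $\mathcal F_{\overline B}^G(\overline M(-\lambda'),\chi)=\PS(\chi\lambda')$. A quotient of the Verma module gives a subspace defined by differential equations, which is therefore local.
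\item If $M\in\cO_{\mathrm{alg}}^{\mathfrak p_i}$, then $\mathcal F_{\overline B}^G(M,\chi_w)=\mathcal F_{P_i}^G(M,\sigma_{I_i(w)})$.
\item If $M$ and $\sigma$ are irreducible and $P$ is maximal for $M$, then $\mathcal F_P^G(M,\sigma)$ is irreducible and determines $M$ and $\sigma$.
\end{itemize}

For $u$ in the Weyl group of $G$, put $\mathscr C(w,u)=\mathcal F_{\overline B}^G(\overline L(-u\cdot\lambda),\chi_w)$, where $u\cdot\lambda$ is the dot action. It is a subrepresentation of $\PS(\chi_w(u\cdot\lambda))$, and the quotient is filtered by representations $\mathscr C(w,u')$ with $u'$ longer than $u$. We have $\mathscr C(w,1)\simeq\pi$, and we fix these isomorphisms. For $I=I_i(w)\in\mathcal I$, the representation $\mathscr C_I=\mathscr C(w,r_i)$ depends only on $I$. The eight $\mathscr C_I$ and $\pi$ are irreducible and pairwise non-isomorphic.

The module $\overline L(-r_i\cdot\lambda)$ occurs once in $\overline M(-\lambda)$. The generalized Verma module $\overline M(-\lambda)/\overline M(-r_{3-i}\cdot\lambda)$ for $P_i$ has a quotient with the two constituents $\overline L(-\lambda)$ and $\overline L(-r_i\cdot\lambda)$. Applying the functor, we get
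$$\pi\subset\pi_I\subset Q_I=(\Ind_{P_i}^GL_i(\lambda)\otimes\sigma_I)^{\mathrm{an}}\subset\PS_w,\qquad\pi_I/\pi=\mathscr C_I,$$
where $L_i(\lambda)$ is the algebraic representation of $L_i$ of highest weight $\lambda$. The chain $\pi\subset\pi_I\subset Q_I$ depends only on $I$. Let $\pi_1$ be the amalgamated sum of the eight $\pi_I$ over $\pi$. It contains the local subrepresentation $\PS_{1,w}=\pi_{I_1(w)}+\pi_{I_2(w)}$ of $\PS_w$.

\subsection{Extension groups}

By Schraen's spectral sequence and Kostant's theorem \cite[Cor. 4.9, Thm. 4.10]{Sch}, for every character $\delta$ there is an exact sequence
\begin{equation}\label{schraen}
0\to\Ext_T^1(H_0,\delta)\to\Ext^1(\pi,\PS(\delta))\to\Hom_T(H_1,\delta),
\end{equation}
where $H_q=H_q(\overline N,\pi)$ is the direct sum of the characters $\chi_w(u\cdot\lambda)$ with $w\in W$ and $u$ of length $q$. We also have $\Hom(\pi,\PS(\delta))=\Hom_T(H_0,\delta)$.

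\begin{lem}\label{bounds}
(i) $\dim\Ext^1(\pi,\mathscr C_I)\leq1$.

(ii) $\Ext^1(\pi,\PS_{1,w})=\Ext^1(\pi,\PS_w)$ and $\Ext^1(\pi,\pi_I)=\Ext^1(\pi,Q_I)$.

(iii) The map $\zeta_w:\Hom(\Qp^\times,\ft)\to\Ext^1(\pi,\PS_w)$, which sends $\psi$ to the preimage of $\pi$ in $\PS(\delta_{w,\psi})$, is bijective.
\end{lem}

\begin{proof}
For $u\neq1$, there is no nonzero map from $\pi$ to $\PS(\chi_w(u\cdot\lambda))$, hence none to $\mathscr C(w,u)$. So $\Ext^1(\pi,\mathscr C(w,u))$ injects into $\Ext^1(\pi,\PS(\chi_w(u\cdot\lambda)))$. By \eqref{schraen}, the latter has dimension at most $6$, $1$ or $0$, according as $u$ has length $0$, $1$ or at least $2$. This proves (i). It also proves (ii), since $\PS_w/\PS_{1,w}$ and $Q_I/\pi_I$ only involve $u$ of length at least $2$.

If $\zeta_w(\psi)=0$, then $\pi\to\PS_w$ lifts to $\PS(\delta_{w,\psi})$. Evaluation at $1$ then lifts $H_0\twoheadrightarrow\delta_w$ to $\delta_{w,\psi}$. Since $H_0$ is semisimple, $\psi=0$. Now (iii) follows from the bound $6$.
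\end{proof}

By (ii), we view $\zeta_w$ as a map to $\Ext^1(\pi,\PS_{1,w})\subset\Ext^1(\pi,\pi_1)$.

\begin{prop}\label{basis}
(i) The socle of $\pi_1$ is $\pi$.

(ii) There are an injective linear map $s:\ft\to\Ext^1(\pi,\pi)$, with values in the locally algebraic extensions, and nonzero classes $\theta_0$ and $\theta_I$, such that
$$\Ext^1(\pi,\pi_1)=s(\ft)\oplus E\theta_0\oplus\bigoplus_{I\in\mathcal I}E\theta_I$$
and, for every $w\in W$,
\begin{equation}\label{zeta}
\zeta_w\bigl(a\val+(c_0+c_1d_1+c_2d_2)\log\bigr)=s(wa)+c_0\theta_0+c_1\theta_{I_1(w)}+c_2\theta_{I_2(w)}.
\end{equation}
The image of $\theta_I$ in $\Ext^1(\pi,\mathscr C_J)$ is nonzero iff $J=I$.
\end{prop}

\begin{proof}
Let $s(a)$ be the class of $L(\lambda)\otimes(\Ind_{\overline B}^G\delta_{1,a\val}\lambda^{-1})^\infty$. By the geometric lemma, the $\overline N$-coinvariants of the smooth factor are filtered by the characters $\delta_{w,(w^{-1}a)\val}\lambda^{-1}$. The filtration splits, because the $\chi_w$ are distinct. Frobenius reciprocity gives a map to the smooth induction of each of these characters, which is nonzero modulo $\epsilon$ and hence bijective. So $\zeta_w(a\val)=s(wa)$.

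Let $\theta_0$ be the class of $\pi\otimes(1+\epsilon\log\circ\,\mathrm{sim})$. For $\#I=i$, let $\theta_I\in\Ext^1(\pi,Q_I)=\Ext^1(\pi,\pi_I)$ be the class of the preimage of $\pi$ in
$$\bigl(\Ind_{P_i}^GL_i(\lambda)\otimes\sigma_I\otimes(1+\epsilon\log\varpi_i)\bigr)^{\mathrm{an}}.$$
This induction is contained in $\PS(\delta_{w,d_i\log})$ whenever $I_i(w)=I$. This proves \eqref{zeta}.

Let $\widetilde\pi_I\subset\PS(\delta_{w,d_i\log})$ be an extension of $\pi$ by $\epsilon\pi_I$ of class $\theta_I$. Let $\mathfrak c$ be the Casimir element of $\mathfrak{sp}_4$, shifted by a constant so as to kill $L(\lambda)$. On $\PS(\delta_{w,d_i\log})$ it acts by $2(\lambda+\rho_0,\varpi_i)\epsilon$, where $\rho_0$ is the half sum of the positive roots, and $(\lambda+\rho_0,\varpi_i)>0$. So $\mathfrak c$ maps the top copy of $\pi$ in $\widetilde\pi_I$ onto the bottom one.

On the other hand, $\mathfrak c$ kills every self-extension of $\pi$, because the action of $\mathfrak{sp}_4$ on it is locally finite and hence semisimple. So the two copies of $\pi$ form neither a quotient nor a subrepresentation of $\widetilde\pi_I$. The first statement shows that $\pi_I$ is not split, which gives (i). The second shows that $\theta_I$ has nonzero image in $\Ext^1(\pi,\mathscr C_I)$. Its other images are zero by construction.

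The group $\Ext^1(\pi,\pi)$ is the kernel of $\Ext^1(\pi,\PS_{1,w})\to\bigoplus_i\Ext^1(\pi,\mathscr C_{I_i(w)})$. By Lem. \ref{bounds}(iii) and \eqref{zeta}, $s$ is injective and this kernel is $s(\ft)\oplus E\theta_0$. It is also the kernel of $\Ext^1(\pi,\pi_1)\to\bigoplus_I\Ext^1(\pi,\mathscr C_I)$, and by Lem. \ref{bounds}(i) the $\theta_I$ map to a basis of the target.
\end{proof}

By (i), $\pi_1$ is the quotient with socle $\pi$ of the amalgamated sum of the $\PS_{1,w}$, which is its definition in \cite{Han}.

\subsection{Construction of $\pmin(D)$ and properties}

\begin{thm}\label{local}
(i) There is a unique linear map $t_D:\Ext^1(\pi,\pi_1)\to\overline{\Ext}^G(D,D)$ which sends $\zeta_w\kappa_w(\widetilde D)$ to the class of $\widetilde D$, for all $w\in W$ and $\widetilde D\in\Ext_w^G(D,D)$. It is surjective, and its kernel has dimension $2$.

(ii) Let $\pmin(D)$ be the tautological extension of $\ker t_D\otimes\pi$ by $\pi_1$. The layers of its socle filtration are $\pi$, $\bigoplus_I\mathscr C_I$ and $\pi^{\oplus2}$. Its cosocle is $\pi^{\oplus2}$.

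(iii) $\pmin(D)\simeq\pmin(D')$ iff $D\simeq D'$.
\end{thm}

\begin{proof}
(i) Identify the target with $\ft\oplus\mathfrak b_H$. By Prop. \ref{galois} and \eqref{zeta}, the condition on $t_D$ is equivalent to
$$t_D(s(a))=(a,0),\qquad t_D(\theta_0)=(0,1),\qquad t_D(\theta_I)=(0,\xi_I).$$
By Prop. \ref{basis}, these formulas define a unique map. By Thm. \ref{linear}(i) it is surjective, and its kernel is $\cL(D)\subset\bigoplus_IE\theta_I$.

(ii) The space $\ker t_D$ injects into $\bigoplus_I\Ext^1(\pi,\mathscr C_I)$, so $\pmin(D)/\pi$ does not contain $\pi$. Together with Prop. \ref{basis}(i), this gives the layers. No $\mathscr C_I$ is a quotient, because $c_I$ does not vanish on $\cL(D)$. Every map to $\pi$ kills $\pi_1$, because the $\pi_I$ are not split.

(iii) Reordering $\bal$ by $W$ only permutes the indices $I$, so $\pmin(D)$ depends only on $D$. Conversely, given an isomorphism, we compare socles and may assume that $D$ and $D'$ have the same type. The isomorphism preserves $\pi_1$ by (ii). It is scalar there, because $\End(\pi)=E$ and $\Hom(\mathscr C_I,\pi_1)=0$. Hence $\ker t_D=\ker t_{D'}$, and we conclude by Thm. \ref{linear}(ii).
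\end{proof}

\section{Global theory}

\subsection{Classical theory: the setting}

Let $F$ be an imaginary quadratic field in which $p=\wp\wp'$ splits. Let $\mathbf G/\mathbb Q$ be the group of unitary symplectic similitudes,
$$\mathbf G(A)=\{g\in\GSp_4(A\otimes_{\mathbb Q}F)\mid g^*g=1\}.$$
Then $\mathbf G(\mathbb R)$ is compact, and $\wp$ identifies $\mathbf G(\Qp)$ with $G$. Let $U^p=\prod_{l\neq p}U_l$ be a sufficiently small tame level, and let $S$ consist of $p$ and the primes at which $U_l$ is not hyperspecial. Put
$$Y=\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A_f)/U^p,\qquad\hS=\mathcal C(Y,E).$$
A compact open subgroup of $G$ acts freely on $Y$, with finitely many orbits.

For each split prime $l\notin S$, choose a place $\mathfrak l\mid l$. Let $T_{l,0},T_{l,1},T_{l,2}$ be the Hecke operators of $\mathrm{diag}(l,l,l,l)$, $\mathrm{diag}(l,l,1,1)$, $\mathrm{diag}(l^2,l,l,1)$, and let $\mathbb T=E[T_{l,0}^{\pm1},T_{l,1},T_{l,2}]_l$. The locally algebraic vectors $\hS^{\mathrm{lalg}}$ are the classical automorphic forms \cite[Prop. 3.2.4]{Em}. They form a semisimple $G\times\mathbb T$-module, since $\mathbf G(\mathbb R)$ is compact.

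We call a continuous representation $\rho':\Gal_{F,S}\to\GSp_4(A)$ \emph{polarized} if $\rho'^c\simeq\rho'^\vee(3)$. It defines a homomorphism $\omega_{\rho'}:\mathbb T\to A$ by the identities
\begin{equation}\label{hecke}
\begin{gathered}
\det(Z-\rho'(\mathrm{Frob}_{\mathfrak l}))=Z^4-T_{l,1}Z^3+((l^3+l)T_{l,0}+lT_{l,2})Z^2-l^3T_{l,0}T_{l,1}Z+l^6T_{l,0}^2,\\
\mathrm{sim}\,\rho'(\mathrm{Frob}_{\mathfrak l})=l^3T_{l,0}.
\end{gathered}
\end{equation}
By Chebotarev's theorem, $\omega_{\rho'}$ determines the trace and the similitude character of $\rho'$. We assume \cite[Conj. 5.3]{Han}, with its normalizations, in the form in which it is applied in \cite[\S5.2]{Han}.

\begin{conj}\label{conj}
For every irreducible $G\times\mathbb T$-summand $\Pi$ of $\hS^{\mathrm{lalg}}\otimes_E\overline{\mathbb Q}_p$, there is a semisimple polarized $\rho_\Pi$ such that $\mathbb T$ acts on $\Pi$ by $\omega_{\rho_\Pi}$. For any type $(\bal',\bh')$, we have $\Pi\simeq\palg(\bal',\bh')$ iff $\rho_\Pi$ is crystalline at $\wp$ of this type.
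\end{conj}

Fix an absolutely irreducible polarized $\rho$ over $E$, and put $\fm=\ker\omega_\rho$. Assume that $\hS^{\mathrm{lalg}}[\fm]\neq0$, and that $D=D_{\mathrm{rig}}(\rho|_{\Gal_{F_\wp}})$ is crystalline and non-critical of type $(\bal,\bh)$. By Conj. \ref{conj}, $\hS^{\mathrm{lalg}}[\fm]\simeq\pi^{\oplus r}$ with $r\geq1$.

Let $\Ext_U^G(\rho,\rho)$ be the space of polarized deformations $\widetilde\rho$ of $\rho$ over $E[\epsilon]$. We write $c(\widetilde\rho)$ for the invariant of \S3.2 of the restriction of $\widetilde\rho$ at $\wp$, and we write $\omega_{\widetilde\rho}=\omega_\rho+\epsilon\partial_{\widetilde\rho}$. A deformation of an absolutely irreducible representation is determined by its trace \cite[Thm. 1]{Car}, so the linear map $\widetilde\rho\mapsto\partial_{\widetilde\rho}$ is injective. From now on we also assume \cite[Hyp. 5.13]{Han}.

\begin{hyp}\label{hyp}
An element of $\Ext_U^G(\rho,\rho)$ which is de Rham at $\wp$ is zero.
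\end{hyp}

\subsection{$p$-adic theory: eigenforms as maps out of principal series}

Let $\Iw\subset\GSp_4(\mathbb Z_p)$ be the group of matrices which are upper triangular modulo $p$, and put $N_0=N\cap\Iw$, $T_0=T\cap\Iw$. Let $\Lambda\subset T$ be the subgroup of matrices whose entries on the diagonal are powers of $p$, and let $\Lambda^+=\{t\in\Lambda\mid tN_0t^{-1}\subset N_0\}$. For $t\in\Lambda^+$, the elements $nt$ with $n\in N_0/tN_0t^{-1}$ represent $\Iw\,t\,\Iw/\Iw$. Let $\mathbf 1$ be the characteristic function of $\overline B\,\Iw=\overline BN_0$.

Let $\Omega=\mathrm{Sp}\,R$ be the polydisc of weights $\lambda\exp(\sum_ju_j\log p_j)$ of $T_0$, where $|u_j|\leq p^{-m}$ and $m\geq1$. To \emph{shrink} $\Omega$ is to increase $m$. Let $A$ be $R$ or an $R$-algebra finite over $E$, and let $\delta:T\to A^\times$ be a character extending the universal weight. We denote by $\cA_A\subset\PS(\delta)$ the space of functions which are supported on $\overline BN_0$ and rigid analytic on $N_0\simeq\mathbb Z_p^4$. It is a Tate algebra over $A$. The group $\Iw$ acts on it by isometries, and this action depends only on $\delta|_{T_0}$.

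\begin{lem}\label{glue}
Let $A$ be finite over $E$.

(i) A local subrepresentation $\Sigma\subset\PS(\delta)$ is spanned by the $G$-translates of $\Sigma\cap\cA_A$.

(ii) A continuous $E$-linear $\Iw$-map $\Phi:\cA_A\to\hS$ extends to a continuous $G$-map $\PS(\delta)\to\hS$ if
\begin{equation}\label{relation}
\Phi(f)=\sum_{g\in\Iw t\Iw/\Iw}g\,\Phi(\mathbf 1\cdot g^{-1}f)\qquad\text{for all }f\in\cA_A,\ t\in\Lambda^+.
\end{equation}
\end{lem}

\begin{proof}
Let $\PS^\circ$ be the space of functions with support in the open cell $\overline B\backslash\overline BN$. The translates of this cell cover the compact totally disconnected space $\overline B\backslash G$. So every function can be cut into finitely many pieces, each lying in a translate of $\PS^\circ$. For $f\in\PS^\circ$ and $t\in\Lambda$, cutting along the cosets of $tN_0t^{-1}$ gives a finite sum
$$f=\sum_{n\in N/tN_0t^{-1}}nt\,f_{n,t},\qquad f_{n,t}=\mathbf 1\cdot(nt)^{-1}f.$$
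If $tN_0t^{-1}$ is small enough, all the $f_{n,t}$ lie in $\cA_A$. This proves (i).

For such $t$, put $\Phi(f)=\sum_nnt\,\Phi(f_{n,t})$. By \eqref{relation}, this does not change when $t$ is multiplied by an element of $\Lambda^+$. So it is independent of $t$, and it extends $\Phi$ to $\PS^\circ$. The formula is equivariant under $N$, $\Lambda$ and $T_0$, hence under $B$. On functions supported in $\overline BN_0$ it takes the form \eqref{relation}, so on these it is also $\Iw$-equivariant.

We claim that $\Phi(gf)=g\Phi(f)$ whenever $f$ and $gf$ both lie in $\PS^\circ$. By cutting $f$, we may assume that it is supported in an arbitrarily small neighbourhood of a given point of its support. Multiplying $g$ on both sides by elements of $N$, we may assume that this point is the origin $\overline B$ and that $g$ fixes it. By $T$-equivariance we may then assume $g\in\overline N$. Choose $t\in\Lambda$ with $t^{-1}gt\in\Iw$, and take the neighbourhood so small that $t^{-1}f$ is supported in $\overline BN_0$. Then
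$$\Phi(gf)=t\,\Phi(t^{-1}gt\cdot t^{-1}f)=gt\,\Phi(t^{-1}f)=g\,\Phi(f).$$

By the claim, the maps $f\mapsto g\Phi(g^{-1}f)$ on the spaces $g\PS^\circ$ agree on overlaps. So they glue to a $G$-map on $\PS(\delta)$. On each Banach space defining the topology of $\PS(\delta)$, one finite cutting works for all functions, so this map is continuous.
\end{proof}

For a Banach $\Iw$-module $\cA$, put $\cH(\cA)=E[Y]\otimes_{E[\Iw]}\cA$. It is a finite sum of copies of $\cA$, and $\mathbb T$ acts on it. Its continuous dual is $\Hom_{\Iw}(\cA,\hS)$, through $y\otimes f\mapsto\Phi(f)(y)$. For $t\in\Lambda^+$, define an operator on $\cH(\cA_A)$ by
$$U_t(y\otimes f)=\delta(t)\sum_{g\in\Iw t\Iw/\Iw}yg\otimes\mathbf 1\cdot g^{-1}f=\sum_{n\in N_0/tN_0t^{-1}}ynt\otimes\bigl(n'\mapsto f(tn't^{-1}n^{-1})\bigr).$$
The second expression does not involve $\delta|_\Lambda$. The $U_t$ commute with $\mathbb T$, and $U_tU_{t'}=U_{tt'}$. Condition \eqref{relation} says exactly that the linear form $\Phi$ satisfies $\Phi\circ U_t=\Phi\circ\delta(t)$.

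Let $t_0=\mathrm{diag}(p^3,p^2,p,1)$. Grade the polynomials on $N$ by giving each root coordinate the height of its root. Conjugation by $t_0$ multiplies a polynomial of degree $d$ by $p^d$, so $U_{t_0}$ is compact.

\subsection{$p$-adic theory: the family through a refinement}

Fix $w\in W$. A nonzero map $\pi\to\hS[\fm]$ is nonzero on the finite-dimensional space $\pi\cap\cA_E=\mathbf 1\cdot L(\lambda)$, by Lem. \ref{glue}(i). So the system of eigenvalues $x_0=(\delta_w,\omega_\rho)$ of the $U_t$ and of $\mathbb T$ occurs in $\cH(\cA_E)$. Let $M_0$ be its generalized eigenspace.

We use Riesz theory for the compact operator $U_{t_0}$ \cite[\S3, \S4]{Buz}. The space $M_0$ is finite-dimensional, and the projector onto it is a limit of polynomials in the Hecke operators. After shrinking $\Omega$, the part of slope at most $\val\delta_w(t_0)$ of $\cH(\cA_R)$ is a finite projective direct summand, whose formation commutes with base change. The local ring of $\Omega$ at $\lambda$ is henselian. So, shrinking again, we get a Hecke-equivariant projector onto a finite projective summand $M\subset\cH(\cA_R)$ with fibre $M_0$ at $\lambda$.

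Let $\cO(X)\subset\End_R(M)$ be the $R$-algebra generated by $\mathbb T$ and the $U_t$. The affinoid $X$ is finite over $\Omega$, and $x_0$ is its only point above $\lambda$. So shrinking $\Omega$ gives a basis of neighbourhoods of $x_0$. Each $U_t$ divides a power of $U_{t_0}$, so it is a unit of $\cO(X)$. The $U_t$ and the universal weight thus define a character $\delta(\gamma):T\to\cO(X)^\times$, with $\gamma_{x_0}=\gamma_w$.

The next three statements follow known arguments, which are short enough to give in full. They are due to Chenevier \cite{Che1,Che2} for density and interpolation, to \cite{KPX,Liu2,Bgd} for the triangulation, and to Bella\"iche and Chenevier \cite[\S7.6]{BC} for \'etaleness.

Let $C$ bound the slopes of $U_{t_0}$ and the numbers $|\val\gamma_i(p)|$ on $X$. We call a weight $\lambda'\in\Omega$ \emph{good} if it is algebraic and the corresponding $\bh'$ satisfies $h_i'-h_{i+1}'>3C+1$ for all $i$. Good weights are Zariski-dense in $\Omega$, however much it is shrunk. A point of $X$ is good if its weight is good.

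\begin{lem}\label{dense}
(i) At a good point $x$, the algebra $\mathbb T$ acts by $\omega_{\rho_x}$ for a polarized $\rho_x$. At $\wp$, it is crystalline with distinct Frobenius eigenvalues, and it has a triangulation with parameter $\gamma_x$.

(ii) An element of $\cO(X)$ which vanishes at all good points is zero.
\end{lem}

\begin{proof}
We extend scalars freely. Let $\lambda'$ be good, and put $k=\min_i(h_i'-h_{i+1}')$. The polynomials on $N$ form the dual Verma module of weight $\lambda'$. Its constituents other than $L(\lambda')$ begin in degree at least $k$, so $L(\lambda')$ contains all polynomials of degree less than $k$. Hence $U_{t_0}$ has norm at most $p^{-k}$ on $\cH(\cA_{\lambda'}/L(\lambda'))$, where $\cA_{\lambda'}$ is the fibre of $\cA_R$. Since $k>C$, the fibre $M_{\lambda'}$ is a sum of generalized eigenspaces of $\cH(L(\lambda'))$. The dual of the latter is $\bigoplus_\Pi\Hom_{\Iw}(L(\lambda'),\Pi)$, for a decomposition of $\hS^{\mathrm{lalg}}$ into irreducible summands $\Pi$.

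Let $x$ lie above $\lambda'$, and write $\gamma_{x,i}=\unr(\alpha_i')z^{h_i'}$. Then $|\val\alpha_i'+h_i'|\leq C$. So $|\val(\alpha'_i/\alpha'_j)|>1$ for $i\neq j$, and $(\bal',\bh')$ is a type. A summand $\Pi$ which contributes to $x$ contributes an eigenvector. By Lem. \ref{glue}(ii), this gives a nonzero map $\palg(\bal',\bh')\to\Pi$, which must be an isomorphism. By \S2.2, the $U_t$ act on $\Hom_{\Iw}(L(\lambda'),\Pi)$ through eight distinct characters. Hence $M_{\lambda'}$ is a semisimple $\cO(X)$-module. An element as in (ii) therefore kills a Zariski-dense set of fibres of the projective module $M$, so it is zero.

By Conj. \ref{conj}, $\rho_x=\rho_\Pi$ is crystalline of type $(\bal',\bh')$. For $j\leq3$, weak admissibility bounds the Hodge number of the span of the first $j$ eigenvectors by
$$\sum_{i\leq j}\val\alpha_i'\leq-\sum_{i\leq j}h_i'+3C.$$
This Hodge number is a sum of $j$ distinct numbers $-h_i'$. Since $k>3C$, they are $-h_1',\dots,-h_j'$. So the flag of eigenvectors is in general position with the Hodge flag, and \S3.1(a) gives the triangulation.
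\end{proof}

\begin{lem}\label{tangent}
Let $\tau:\cO(X)\to E[\epsilon]$ be a tangent vector at $x_0$, and write $\tau(\gamma)=\gamma_w(1+\epsilon\psi)$ with $\psi=a\val+b\log$. Then there is $\widetilde\rho\in\Ext_U^G(\rho,\rho)$ with $\omega_{\widetilde\rho}=\tau|_{\mathbb T}$ and $c(\widetilde\rho)=(wa,\xi_w(b))$.
\end{lem}

\begin{proof}
The $\cO_E$-algebra generated by the $T_{l,0}^{\pm1},T_{l,1},T_{l,2}$ is bounded in $\cO(X)$. After shrinking $\Omega$ its closure is compact, so by Lem. \ref{dense}(ii) this closure is homeomorphic to a closed subring of $\prod_{x\text{ good}}k(x)$. By Chebotarev's theorem, $(\mathrm{tr}\,\rho_x)_x$ and $(\mathrm{sim}\,\rho_x)_x$ take values in this subring. We obtain a continuous pseudo-character and a continuous character $\mathcal S$ over $\cO(X)$.

Near $x_0$ the pseudo-character is absolutely irreducible, so it is the reduced trace of a representation in an Azumaya algebra \cite[Thm. 5.1]{Rou}. This algebra is split at $x_0$, hence near $x_0$. So, after shrinking, there is a continuous $\rho_X:\Gal_{F,S}\to\mathrm{GL}_4(\cO(X))$ which specializes to $\rho$ and to the $\rho_x$.

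Put $\widetilde\rho=\tau(\rho_X)$. By Lem. \ref{dense}(ii), the identities \eqref{hecke} hold on $X$, and so do the trace identities expressing the two self-dualities. Hence $\widetilde\rho^c\simeq\widetilde\rho^\vee(3)$ and $\widetilde\rho\simeq\widetilde\rho^\vee\otimes\tau(\mathcal S)$. By Schur's lemma the last pairing is symmetric or alternating, and it is alternating modulo $\epsilon$. So $\widetilde\rho\in\Ext_U^G(\rho,\rho)$ and $\omega_{\widetilde\rho}=\tau|_{\mathbb T}$.

By Prop. \ref{galois}(i), it remains to triangulate $D_X=D_{\mathrm{rig}}(\rho_X|_{\Gal_{F_\wp}})$ near $x_0$ with parameter $\gamma$. By \cite[Thm. 4.4.3, Thm. 4.4.5]{KPX}, the cohomology of $D_X(\gamma_1^{-1})$ is computed, compatibly with base change, by a complex $K^0\to K^1\to K^2$ of finite projective modules. At $x_0$ and at the good points, $H^0$ is the line given by the first step of the triangulation, because the Frobenius eigenvalues are distinct. After shrinking, we may take the complex minimal at $x_0$, so that $K^0$ is free of rank one. The first differential then vanishes at all good points, so it is zero. This gives a map $\cR_X(\gamma_1)\to D_X$ which specializes to the first step at $x_0$ and at the good points.

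On a closed annulus which is a fundamental domain for $\varphi$, the zero locus of this map is an affinoid disjoint from the fibre at $\lambda$. It becomes empty after shrinking $\Omega$. By $\varphi$-equivariance the map then has no zero near the boundary, so its cokernel is a $(\varphi,\Gamma)$-module of rank $3$ \cite[Prop. 2.2.7]{KPX}. We repeat the argument with this cokernel and $\gamma_2$, and so on.
\end{proof}

\begin{cor}\label{etale}
After shrinking $\Omega$, we have $\cO(X)=R$.
\end{cor}

\begin{proof}
Let $\tau$ be tangent to the fibre of $X$ at $\lambda$. Then $b=0$ in Lem. \ref{tangent}, so $\widetilde\rho$ is de Rham at $\wp$. By Hyp. \ref{hyp}, $\widetilde\rho=0$, and hence $a=0$. So $\tau$ is constant on generators of $\cO(X)$, and the fibre is a reduced point. By Nakayama's lemma, $R\to\cO(X)$ is surjective near $\lambda$. It is injective, because $M$ is nonzero and projective.
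\end{proof}

\begin{prop}\label{extend}
For every $b\in\ft$ there are $\psi\in\ft\val+b\log$ and $\widetilde\rho\in\Ext_U^G(\rho,\rho)$, with $c(\widetilde\rho)=t_D\zeta_w(\psi)$, which have the following property. For every local $\Sigma\subset\PS_w$ and every continuous $G$-map $\iota:\Sigma\to\hS[\fm]$, there is a continuous $G$-map $\Phi:\PS(\delta_{w,\psi})\to\hS$ such that
$$\Phi(\epsilon f)=\iota(f)\quad(f\in\Sigma),\qquad\mathsf h\circ\Phi=\partial_{\widetilde\rho}(\mathsf h)\,\Phi\circ\epsilon\quad(\mathsf h\in\fm).$$
\end{prop}

\begin{proof}
By Cor. \ref{etale}, some tangent vector $\tau$ has the given $b$. We take $\psi$ and $\widetilde\rho$ from Lem. \ref{tangent}. Again by Cor. \ref{etale}, the operators $U_t$ and $\mathbb T$ act on the summand $M_\tau=M\otimes_{R,\tau}E[\epsilon]$ of $\cH(\cA_{E[\epsilon]})$ by the scalars $\delta_{w,\psi}(t)$ and $\omega_{\widetilde\rho}$.

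Since $\Sigma$ is local, the closed subspace $\cH'=\cH(\Sigma\cap\cA_E)$ of $\cH(\cA_E)$ is stable under the Hecke operators, and $\iota$ is a linear form on it with eigenvalues $x_0$. The projector onto $M_0$ is a limit of polynomials in these operators, so it preserves $\cH'$ and fixes $\iota$.

Choose any $E$-linear form on the finite-dimensional space $M_\tau$ which sends $\epsilon m$ to $\iota(m)$ for $m\in M_0\cap\cH'$. Let $\Phi$ be its composition with the projector onto $M_\tau$. Then $\Phi$ satisfies \eqref{relation}, so it extends to $\PS(\delta_{w,\psi})$ by Lem. \ref{glue}(ii). The two identities hold on $\Sigma\cap\cA_E$ and on $\cA_{E[\epsilon]}$ respectively, hence everywhere by Lem. \ref{glue}(i).
\end{proof}

\subsection{Local-global compatibility}

For $\theta\in\Ext^1(\pi,\pi_1)$, let $0\to\pi_1\to\pi_\theta\xrightarrow{q}\pi\to0$ be the corresponding extension. All maps below are continuous and $G$-equivariant, so they take values in $\hS^{\mathrm{an}}$.

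\begin{thm}\label{global}
Assume Conj. \ref{conj} and Hyp. \ref{hyp}.

(i) Every map $\pi\to\hS[\fm]$ extends to $\pi_1$.

(ii) An injection $\iota:\pi_1\to\hS[\fm]$ extends to a map $\pi_\theta\to\hS[\fm]$ iff $t_D(\theta)=0$.

(iii) $\pmin(D)^{\oplus r}\hookrightarrow\hS^{\mathrm{an}}[\fm]$. For non-critical $D'$ of any type, $\pmin(D')\hookrightarrow\hS^{\mathrm{an}}[\fm]$ iff $D'\simeq D$.
\end{thm}

\begin{proof}
(i) Prop. \ref{extend} with $\Sigma=\pi$ extends the map to each $\PS_w$, by $f\mapsto\Phi(\epsilon f)$. So it extends to each $\pi_I$, and we amalgamate.

(ii) Let $Z_\iota$ be the set of pairs $(\theta',\widetilde\rho)\in\Ext^1(\pi,\pi_1)\times\Ext_U^G(\rho,\rho)$ for which $\iota$ extends to a map $\Phi:\pi_{\theta'}\to\hS$ with
$$\mathsf h\circ\Phi=\partial_{\widetilde\rho}(\mathsf h)\,\iota\circ q\qquad(\mathsf h\in\fm).$$
Taking Baer sums and rescaling $q$, we see that $Z_\iota$ is a vector space. It contains all the pairs $(\zeta_w(\psi),\widetilde\rho)$ of Prop. \ref{extend}. Indeed, take $\Sigma=\PS_{1,w}$, restrict $\Phi$ to the extension of $\pi$ by $\epsilon\PS_{1,w}$ given by Lem. \ref{bounds}(ii), and push out to $\pi_1$.

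By Prop. \ref{basis}, as $w$ and $b$ vary these classes $\zeta_w(\psi)$ span $\Ext^1(\pi,\pi_1)$ modulo $s(\ft)$. So for every $\theta$ there are $a\in\ft$ and $\widetilde\rho$ such that
$$(\theta+s(a),\widetilde\rho)\in Z_\iota,\qquad c(\widetilde\rho)=t_D(\theta)+(a,0).$$

If $t_D(\theta)=0$, then $\widetilde\rho$ is de Rham at $\wp$. By Hyp. \ref{hyp}, $\widetilde\rho=0$, and hence $a=0$. So $(\theta,0)\in Z_\iota$, which gives the required extension.

Conversely, if $(\theta,0)\in Z_\iota$, then $(s(a),\widetilde\rho)\in Z_\iota$. The corresponding $\Phi$ sends the locally algebraic self-extension $s(a)$ of $\pi$ into $\hS^{\mathrm{lalg}}[\fm^2]$, and it is injective on $\pi$. Since $\hS^{\mathrm{lalg}}$ is semisimple under $G$, we get $a=0$. Since it is semisimple under $\mathbb T$, we get $\partial_{\widetilde\rho}=0$, so $\widetilde\rho=0$. Hence $t_D(\theta)=0$.

(iii) By (i), and by (ii) applied to a basis of $\ker t_D$, the embedding $\pi^{\oplus r}\to\hS[\fm]$ extends to $\pmin(D)^{\oplus r}$. The extension is injective on the socle, hence injective. If $\pmin(D')$ embeds, then its socle is $\pi$, so we may assume that $D'$ has type $(\bal,\bh)$. By (ii), $\ker t_{D'}\subset\ker t_D$. Both have dimension $2$, so $\cL(D')=\cL(D)$, and $D'\simeq D$ by Thm. \ref{linear}(ii).
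\end{proof}

This completes the proof of (A), (B) and (C). The following complement was not used above.

\begin{cor}\label{maximal}
$\Hom_G(\mathscr C_I,\hS[\fm])=0$ for all $I\in\mathcal I$. Every subrepresentation of $\hS^{\mathrm{an}}[\fm]$ which is an extension of $\pi$ by $\pi_1$ lies in $\pmin(D)^{\oplus r}$.
\end{cor}

\begin{proof}
Let $I=I_i(w)$ and $\delta'=\chi_w(r_i\cdot\lambda)$. Then $\mathscr C_I$ is local in $\PS(\delta')$. By Lem. \ref{glue}(i) and Riesz theory, a nonzero map $\mathscr C_I\to\hS[\fm]$ makes $x_0=(\delta',\omega_\rho)$ a system of eigenvalues in weight $r_i\cdot\lambda$. The construction of $X$ and $\rho_X$, and Lem. \ref{dense}, apply unchanged around this point. Here $\gamma_{x_0,j}=\gamma_{w,j}$ for $j<i$, and $\gamma_{x_0,i}=\gamma_{w,i}z^{h_{i+1}-h_i}$. So the first $i-1$ steps of the triangulation in Lem. \ref{tangent} go through. At step $i$ we have $H^0=0$ at $x_0$, because $\mathcal F_w$ is saturated and $h_{i+1}<h_i$. Hence $K^0=0$, which contradicts $H^0\neq0$ at the good points.

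Now let $\Phi:\pi_\theta\hookrightarrow\hS[\fm]$. By Thm. \ref{global}(ii), $\theta\in\ker t_D$, so some map $\pi_\theta\to\pmin(D)^{\oplus r}$ agrees with $\Phi$ on $\pi$. By the first assertion, the difference kills $\pi_1$. So it takes values in $\hS^{\mathrm{lalg}}[\fm]=\pi^{\oplus r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324, 2009.

\bibitem{Bgd} J. Bergdall, ``Paraboline variation over $p$-adic families of $(\varphi,\Gamma)$-modules,'' \emph{Compos. Math.} 153, 2017.

\bibitem{Ber} L. Berger, ``\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es,'' \emph{Ast\'erisque} 319, 2008.

\bibitem{Br} C. Breuil, ``Vers le socle localement analytique pour $\mathrm{GL}_n$, I,'' \emph{Ann. Inst. Fourier} 66, 2016.

\bibitem{BD} C. Breuil and Y. Ding, ``Hodge filtration and crystalline representations of $\mathrm{GL}_n$,'' arXiv:2512.12153.

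\bibitem{Buz} K. Buzzard, ``Eigenvarieties,'' in \emph{$L$-functions and Galois representations}, LMS Lecture Note Ser. 320, 2007.

\bibitem{Car} H. Carayol, ``Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet,'' \emph{Contemp. Math.} 165, 1994.

\bibitem{Cas} W. Casselman, ``The unramified principal series of $p$-adic groups I,'' \emph{Compos. Math.} 40, 1980.

\bibitem{Che1} G. Chenevier, ``Familles $p$-adiques de formes automorphes pour $\mathrm{GL}_n$,'' \emph{J. Reine Angew. Math.} 570, 2004.

\bibitem{Che2} G. Chenevier, ``Une correspondance de Jacquet--Langlands $p$-adique,'' \emph{Duke Math. J.} 126, 2005.

\bibitem{Col} P. Colmez, ``Repr\'esentations triangulines de dimension 2,'' \emph{Ast\'erisque} 319, 2008.

\bibitem{Ding} Y. Ding, ``$p$-adic Hodge parameters in the crystabelline representations of $\mathrm{GL}_n$,'' arXiv:2407.21237.

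\bibitem{Em} M. Emerton, ``On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms,'' \emph{Invent. Math.} 164, 2006.

\bibitem{GR} L. Gehrmann and G. Rosso, ``Big principal series, $p$-adic families and $\cL$-invariants,'' \emph{Compos. Math.} 158, 2022.

\bibitem{Han} X. Han, ``$p$-adic Hodge parameters in the crystalline representations of $\GSp_4$,'' arXiv:2512.05275.

\bibitem{KPX} K. Kedlaya, J. Pottharst and L. Xiao, ``Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules,'' \emph{J. Amer. Math. Soc.} 27, 2014.

\bibitem{KS} J. Kohlhaase and B. Schraen, ``Homological vanishing theorems for locally analytic representations,'' \emph{Math. Ann.} 353, 2012.

\bibitem{Liu} R. Liu, ``Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring,'' \emph{Int. Math. Res. Not.}, 2008.

\bibitem{Liu2} R. Liu, ``Triangulation of refined families,'' \emph{Comment. Math. Helv.} 90, 2015.

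\bibitem{OS} S. Orlik and M. Strauch, ``On Jordan--H\"older series of some locally analytic representations,'' \emph{J. Amer. Math. Soc.} 28, 2015.

\bibitem{Rou} R. Rouquier, ``Caract\'erisation des caract\`eres et pseudo-caract\`eres,'' \emph{J. Algebra} 180, 1996.

\bibitem{Sch} B. Schraen, ``Repr\'esentations localement analytiques de $\mathrm{GL}_3(\Qp)$,'' \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44, 2011.

\bibitem{Tar} G. Tarrach, ``$S$-arithmetic (co)homology and $p$-adic automorphic forms,'' arXiv:2207.04554.

\end{thebibliography}

\end{document}
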